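\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{}{\par\vspace{2mm}}

\newcommand{\PP}{\mathcal P}
\newcommand{\SSS}{\mathcal S}
\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\Setx}[1]{\left\{#1\right\}}

\begin{document}
\title{\textbf{Connectivity $4k+O(1)$ suffices for packing\\ $k$ Steiner forests}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A Steiner forest for a family of vertex sets is a forest in which
  each of the sets lies within one component. An extension of
  Kriesell's conjecture predicts $k$ edge-disjoint Steiner forests
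  whenever each set is $2k$-edge-connected. The best sufficient
  connectivity known so far is $32k$. We reduce it to $4k+64$, which
  is asymptotically within a factor of two of the conjectured value.
  For $k>60$, this is also below the bound $5k+4$ obtained by DeVos,
  McDonald and Pivotto for a single set.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A set $T$ of vertices of a graph $G$ is \emph{$\lambda$-edge-connected}
in $G$ if any two of its vertices are joined by $\lambda$ edge-disjoint
paths in $G$. A tree containing $T$ is a \emph{$T$-tree}, or a
\emph{Steiner tree}. Kriesell's conjecture~\cite{K} states that a
$2k$-edge-connected set $T$ admits $k$ edge-disjoint $T$-trees.
Lau~\cite{L} was the first to show that a connectivity linear in $k$
suffices. His bound was lowered to $6.5k$ by West and Wu~\cite{WW} and
to $5k+4$ by DeVos, McDonald and Pivotto~\cite{DMP}. West and Wu also
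proposed the bound $3k$ for packing the more restrictive
$T$-connectors; this was refuted by \v{C}ada, Kabela, Kaiser and
Vr\'ana~\cite{CKKV}.

Much less is known when several sets have to be connected at the same
time. Given a family $\SSS$ of subsets of $V(G)$, an
\emph{$\SSS$-forest} (or \emph{Steiner forest}) is a forest in $G$ such
that each member of $\SSS$ is contained in one of its components. The
following extension of Kriesell's conjecture arose from the work of
Chekuri and Shepherd~\cite{CS} and of Lau~\cite{L2}; see also~\cite{Z}.

\begin{conjecture}\label{conj:forest}
  If each member of $\SSS$ is $2k$-edge-connected in $G$, then $G$
  contains $k$ edge-disjoint $\SSS$-forests.
\end{conjecture}

Nothing is assumed about the connectivity between different members of
$\SSS$. They may be too weakly connected to be merged, and still
compete for the same edges. Chekuri and Shepherd~\cite{CS} proved
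Conjecture~\ref{conj:forest} for Eulerian graphs. For general graphs,
Lau~\cite{L2} stated that $30k$ can take the place of $2k$.
Zeng~\cite{Z} recently re-examined the extension theorem behind this
statement and obtained the bound $32k$. Thus the progress on Steiner
trees made in~\cite{WW,DMP} has had no counterpart for forests.

We close this gap between the two problems. The result is most simply
stated without any reference to terminals.

\begin{theorem}\label{t:main}
  For any positive integer $k$, every graph $G$ contains $k$
  edge-disjoint forests such that any two vertices joined by $4k+64$
  edge-disjoint paths in $G$ are connected in each of the forests.
\end{theorem}

\begin{corollary}\label{cor:forest}
  If each member of $\SSS$ is $(4k+64)$-edge-connected in $G$, then $G$
  contains $k$ edge-disjoint $\SSS$-forests.
\end{corollary}

We view a packing as a partial edge-colouring. Following
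Lau~\cite{L,L2}, we prescribe the colours at one vertex and extend them
to the rest of the graph. The quantity we control is the \emph{waste}
at a vertex: the number of coloured edges incident with it, minus the
number of colours on these edges. At a non-terminal, the waste can be
kept to about half of the degree for free, by discarding redundant
edges whenever a splitting-off is undone. (A similar step occurs in the
work of Bang-Jensen, Frank and Jackson~\cite{BFJ} on arborescences.)
Our main task is to show that this much waste can be tolerated at the
precoloured vertex, and is not exceeded at the terminals of minimum
degree. The members of $\SSS$ can then be treated one by one, with no
further loss of connectivity.

The reduction to a hypergraph of rank three goes back to Frank,
Kir\'aly and Kriesell~\cite{FKK} and to Lau~\cite{L}. The strategy of
finding a degree-bounded fractional packing and then rounding it is due
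to DeVos et al.~\cite{DMP}. We construct the fractional packing
differently, and we charge a hyperedge only to the two vertices that it
actually joins.

Section~\ref{sec:preliminaries} collects the known theorems we use and
two lemmas on spanning trees with bounded degrees. The fractional
packing is constructed in Section~\ref{sec:fractional}. In
Section~\ref{sec:extending} we derive the extension lemma, and in
Section~\ref{sec:proof} we deduce Theorem~\ref{t:main}.
Section~\ref{sec:four} explains why the method stops at the
constant~$4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:preliminaries}

Graphs and hypergraphs are finite and may have parallel edges. Loops
are discarded whenever they arise. We write $[k]=\Setx{1,\dots,k}$. For
a vertex set $X$, let $\partial(X)$ be the set of edges (or hyperedges)
meeting both $X$ and its complement, and let $d(X)=\size{\partial(X)}$.
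A subscript indicates the graph if necessary. The maximum number of
edge-disjoint $uv$-paths in $G$ is denoted by $\lambda_G(u,v)$. All
weights are nonnegative rationals, and $z(F)$ is the total $z$-weight
of a set $F$.

To \emph{split off} two edges $uv$ and $vu'$ at $v$ is to replace them
by an edge $uu'$.

\begin{theorem}[Mader~\cite{M}]\label{t:mader}
  Let $v$ be a vertex of a connected graph $G$ such that $d(v)\geq2$,
  $d(v)\neq3$ and no cut-edge is incident with $v$. Then two edges can
  be split off at $v$ without changing $\lambda_G(x,y)$ for any
  $x,y\neq v$.
\end{theorem}

A weighting of the edges of a graph is \emph{$\kappa$-strong} if for
each partition $\PP$ of the vertex set, the edges between different
classes have total weight at least $\kappa(\size\PP-1)$. A
\emph{fractional $\kappa$-packing} is a nonnegative combination of
incidence vectors of spanning trees whose coefficients sum to $\kappa$.
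Every fractional $\kappa$-packing is $\kappa$-strong.

\begin{theorem}[Tutte~\cite{T}, Nash-Williams~\cite{NW}]\label{t:tnw}
  A graph has $k$ edge-disjoint spanning trees if and only if its
  all-ones weighting is $k$-strong.
\end{theorem}

We use the branching theorem in its fractional form, which follows from
the integral one by scaling.

\begin{theorem}[Edmonds~\cite{E}]\label{t:edmonds}
  Let $s$ be a vertex of a digraph with arc capacities. Suppose that
  each nonempty vertex set avoiding $s$ is entered by arcs of total
  capacity at least $\kappa$. Then the spanning arborescences rooted at
  $s$ can be given nonnegative coefficients summing to $\kappa$, so
  that the total coefficient of those using any arc is at most its
  capacity.
\end{theorem}

The next lemma produces a fractional packing with bounded degrees. It
combines Theorem~\ref{t:edmonds} with a standard uncrossing argument
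for placing the roots.

\begin{lemma}\label{l:roots}
  Let $G=(V,E)$ be a graph with edge weights $c$, let $\kappa>0$ be
  rational, and let $q:V_0\to\mathbb Q$, where $V_0\subseteq V$.
  Suppose that
  \begin{equation}\label{eq:roots}
    \sum_{i=1}^j\Bigl(\kappa-\tfrac12c(\partial(U_i))\Bigr)
    +\sum_{i=1}^h q(x_i)\leq\kappa
  \end{equation}
  whenever $U_1,\dots,U_j,\Setx{x_1},\dots,\Setx{x_h}$ are pairwise
  disjoint nonempty subsets of $V$ with $x_1,\dots,x_h\in V_0$. Then
  $G$ has a fractional $\kappa$-packing $z\leq c$ such that for each
  $x\in V_0$,
  \[
    z(\partial(x))\leq\kappa+\tfrac12c(\partial(x))-q(x).
  \]
\end{lemma}
\begin{proof}
  For nonempty $U\subseteq V$, put $p(U)=\kappa-\frac12c(\partial(U))$.
  For each $x\in V_0$, raise $p(\Setx x)$ to $q(x)$ if the latter is
  larger. We have $p(U)+p(U')\leq p(U\cap U')+p(U\cup U')$ whenever $U$
  and $U'$ intersect. Indeed, the cut function is submodular, and the
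  inequality is trivial if one of the sets is a singleton.

  Choose vertex weights $m$ with $m(U)\geq p(U)$ for all nonempty $U$,
  and with $m(V)$ minimum. Each vertex of positive weight lies in a set
  for which equality holds. The union of two intersecting such sets is
  again such a set, so the maximal ones are disjoint. Hence
  $m(V)\leq\kappa$ by~\eqref{eq:roots}. As $p(V)\geq\kappa$, we have
  $m(V)=\kappa$.

  Replace each edge $e$ by two opposite arcs of capacity $c(e)/2$. Add
  a vertex $s$ with an arc of capacity $m(x)$ to each $x\in V$, and
  apply Theorem~\ref{t:edmonds}. The arcs leaving $s$ have total
  capacity $\kappa$. Thus they are all saturated, and each arborescence
  with a positive coefficient uses exactly one of them. Deleting $s$,
  we obtain a fractional $\kappa$-packing $z\leq c$. The arcs entering
  $x\in V_0$ contribute $\kappa-m(x)\leq\kappa-q(x)$ to
  $z(\partial(x))$, and those leaving $x$ contribute at most
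  $\frac12c(\partial(x))$.
\end{proof}

Our rounding lemma is proved by iterative relaxation, as in Kir\'aly,
Lau and Singh~\cite{KLS}, together with the refinement along tight sets
used by Linhares, Olver, Swamy and Zenklusen~\cite{LOSZ}. An
\emph{option} on a set $V$ is a subset of $V$ of size at most two.
Repeated options are regarded as distinct, and those of size two are
viewed as the edges of a graph on $V$.

\begin{lemma}\label{l:round}
  Let a finite family of options on $V$ be partitioned into
  \emph{bundles}. Let $y$ be a weighting of the options such that each
  bundle has weight $1$ and the weighting of the edges is
  $(k+3)$-strong. Then one option can be selected from each bundle so
  that
  \begin{enumerate}[label=(\roman*)]
  \item the selected edges contain $k$ edge-disjoint spanning trees,
    and
  \item each $x\in V$ lies in fewer than $y_x+6$ selected options,
    where $y_x$ is the total weight of the options containing $x$.
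  \end{enumerate}
\end{lemma}
\begin{proof}
  We gradually make $y$ integral, changing only \emph{fractional}
  options (those with weight strictly between $0$ and $1$). We keep a
  list of edge-disjoint graphs, which initially consists of the graph
  of all the edges. A listed graph is \emph{active} if it has at least
  five fractional edges, and a vertex of $V$ is \emph{active} if it
  lies in at least seven fractional options. The weighting will remain
  $(k+3)$-strong on each active graph.

  Suppose that an active graph $K$ has a partition $\PP$ with
  $1<\size\PP<\size{V(K)}$ whose crossing edges have weight exactly
  $(k+3)(\size\PP-1)$. We then replace $K$ by the graph obtained by
  contracting the classes of $\PP$, together with the subgraphs induced
  on the classes of size at least two. The weighting is $(k+3)$-strong
  on all of them; for an induced subgraph, consider the refinements of
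  $\PP$ within its class. Spanning trees of the new graphs combine to a
  spanning tree of $K$. A replacement lengthens the list and preserves
  the sum of $\size{V(K)}-1$ over it, so there are only finitely many
  replacements.

  Suppose that no replacement is possible and that there are $N>0$
  fractional options. Require the total weight to stay constant on each
  bundle containing a fractional option, at each active vertex, and on
  each active graph. Each such bundle contains at least two fractional
  options, so the number of these linear equations is at most
  \[
    \frac N2+\frac{2N}7+\frac N5<N.
  \]
  We can therefore move $y$ along a line, respecting the equations,
  until an option ceases to be fractional or a replacement becomes
  possible. Eventually $y$ is integral, and we select the options of
  weight $1$.

  After a vertex ceases to be active, its total weight grows by less
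  than $6$, which gives (ii). After a listed graph ceases to be active,
  the weight crossing any partition $\PP$ of it drops by less than $4$.
  If $\size\PP\geq2$, the number of selected crossing edges is thus at
  least $(k+3)(\size\PP-1)-3\geq k(\size\PP-1)$. Applying
  Theorem~\ref{t:tnw} to each listed graph and combining the trees, we
  obtain (i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The fractional packing}
\label{sec:fractional}

In this section, $\kappa$ is a positive integer and $H$ is a hypergraph
with hyperedges of size two or three. Its vertices are a \emph{root}
$r$ and a set $T$ of at least two further vertices. We assume that
\[
  d(r)=4\kappa\text{\quad and\quad}
  d(U)\geq4\kappa\text{ for each nonempty }U\subseteq T.
\]
A vertex of $T$ is \emph{tight} if its degree is exactly $4\kappa$. A
hyperedge containing $r$ is a \emph{spoke} if its size is two and a
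\emph{fork} if its size is three. The other hyperedges are
\emph{inner}. The \emph{sides} of a hyperedge $e$ are the two-element
subsets of $e\setminus\Setx r$. Let $H^*$ be the graph on $T$ with one
edge for each side of each hyperedge. Throughout the section, $d$
refers to $H$, while $\partial$ refers to $H^*$ and its subgraphs.

\begin{observation}\label{obs:half}
  Let $x$ be a tight vertex in a set $A\subseteq T$ with
  $\size A\geq2$. For $i\in\Setx{1,2}$, let $n_i$ be the number of
  hyperedges $e$ such that $x\in e$, $e\not\subseteq A$ and
  $\size{e\cap A}=i$. Then $2n_1+n_2\leq d(A)$.
\end{observation}
\begin{proof}
  We have
  $4\kappa\leq d(A\setminus\Setx x)=d(A)-n_1+(4\kappa-n_1-n_2)$.
\end{proof}

Fix a set $\Gamma$ of spokes and forks, and a set $B\subseteq\Gamma$ of
forks. In the application, $\Gamma$ will correspond to the precoloured
edges, and the forks in $B$ will be unavailable for the packing. For
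$x\in T$, let $a(x)$ be the number of spokes of $\Gamma$ containing $x$
plus half the number of forks of $\Gamma$ containing $x$.
Observation~\ref{obs:half} with $A=T$ shows that
\begin{equation}\label{eq:a}
  a(x)\leq2\kappa\text{\quad for each tight }x.
\end{equation}

\begin{lemma}\label{l:frac}
  If $\size\Gamma\leq3\kappa$ and $\size B\leq2\kappa$, then $H^*$ has
  a fractional $\kappa$-packing $z$ with the following properties:
  \begin{enumerate}[label=(\roman*)]
  \item the sides of each inner hyperedge have total weight at most
    $1$,
  \item the side of each fork has weight at most $\frac12$, and weight
    $0$ if the fork is in $B$,
  \item $a(x)+z(\partial(x))\leq3\kappa$ for each tight vertex $x$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $z_0$ assign weight $\frac23$ to the side of each inner hyperedge
  of size two, weight $0$ to the side of each fork in $B$, and weight
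  $\frac13$ to all other sides. We distinguish two cases.

  \textbf{Case 1:} $z_0(\partial(U))\geq\kappa$ for every nonempty
  proper subset $U$ of $T$. Put $A=T$ and $z_1=z_0$, and set
  $b=m=\theta=0$.

  \textbf{Case 2:} $z_0(\partial(A))<\kappa$ for some nonempty proper
  subset $A$ of $T$. Call a hyperedge \emph{split} if it meets both $A$
  and $T\setminus A$. (In Case~1, no hyperedge is split.) Let there be
  $m$ split inner hyperedges, $b$ split forks in $B$ and $n$ other
  split forks. Put $\mu=2m+n$, so that $\mu=3z_0(\partial(A))<3\kappa$.
  We have
  \[
    d(A)+d(T\setminus A)=4\kappa+b+\mu,
  \]
  and both terms on the left are at least $4\kappa$. It follows that
  $\mu\geq4\kappa-b\geq2\kappa$ and $d(A)\leq b+\mu$. Hence the number
  $\theta=6\kappa/\mu-2$ satisfies $0<\theta\leq1$. Since
  $\theta m\leq\theta\mu/2=3\kappa-\mu$, we obtain
  \begin{equation}\label{eq:case2}
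    d(A)-b+\theta m\leq3\kappa.
  \end{equation}
  Form $z_1$ from $z_0$ by multiplying the weight of each side in
  $\partial(A)$ by $1+\theta/2$, and the weight of the remaining side
  of each split inner hyperedge of size three by $1-\theta$. Then
  $z_1(\partial(A))=\kappa$.

  \medskip
  In both cases, $z_1$ satisfies (i) and (ii), and $d(A)\leq5\kappa$.
  Let $c$ be the restriction of $z_1$ to $H^*[A]$. For $x\in A$, let
  $\ell(x)$ be the sum of $a(x)$ and the $z_1$-weight of the sides
  joining $x$ to $T\setminus A$.

  \begin{claim}\label{cl:side}
    The graph $H^*[A]$ has a fractional $\kappa$-packing $z_A\leq c$
    such that $\ell(x)+z_A(\partial(x))\leq3\kappa$ for each tight
    $x\in A$.
  \end{claim}
  \begin{claimproof}
    If $\size A=1$, then we are in Case~2, and the claim follows
    from~\eqref{eq:a} and $z_1(\partial(A))=\kappa$. Assume that
    $\size A\geq2$. For tight $x\in A$, put
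    \[
      q(x)=\ell(x)+\tfrac12c(\partial(x))-2\kappa.
    \]
    By Lemma~\ref{l:roots}, it suffices to verify~\eqref{eq:roots}. Fix
    sets $U_1,\dots,U_j\subseteq A$ and tight vertices
    $x_1,\dots,x_h\in A$ as in that lemma. As $d(U_i)\geq4\kappa$ and
    $d(x_i)=4\kappa$, we have
    \begin{align*}
      3\Bigl(\kappa-\tfrac12c(\partial(U_i))\Bigr)
      &\leq\Bigl[d(U_i)-\tfrac32c(\partial(U_i))\Bigr]-\kappa,\\
      3q(x_i)
      &=\Bigl[3\ell(x_i)+\tfrac32c(\partial(x_i))-d(x_i)\Bigr]-2\kappa.
    \end{align*}
    Let $\Sigma$ be the sum of all $j+h$ expressions in square
    brackets. Inequality~\eqref{eq:roots} will follow if
    \begin{equation}\label{eq:goal}
      \Sigma\leq(3+j+2h)\kappa.
    \end{equation}

    We evaluate the contribution of each hyperedge $e$ to $\Sigma$. If
    $e\subseteq A$, then it is zero, because every cut separating $e$
    contains sides of $e$ of total weight $\frac23$. There remain the
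    $d(A)$ hyperedges which meet $A$ and are not contained in it. If
    such a hyperedge has two vertices in the same set $U_i$, then it
    contributes $1$. Otherwise, it contributes $\alpha$ for each of its
    vertices in $U_1\cup\dots\cup U_j$ and $\beta$ for each of its
    vertices in $\Setx{x_1,\dots,x_h}$, as given in the table below.
    The last column bounds the whole contribution in every situation.
    \[
      \renewcommand{\arraystretch}{1.15}
      \begin{array}{l|c|c|c|c}
        \text{type of }e&\size{e\cap A}&\alpha&\beta&\text{at most}\\
        \hline
        \text{spoke not in }\Gamma&1&1&-1&1\\
        \text{spoke in }\Gamma&1&1&2&2\\
        \text{unsplit fork not in }\Gamma&2&1/2&-1/2&1\\
        \text{unsplit fork in }\Gamma\setminus B&2&1/2&1&2\\
        \text{unsplit fork in }B&2&1&1/2&2\\
        \text{split fork not in }\Gamma&1&1&\theta/2&1\\
        \text{split fork in }\Gamma\setminus B&1&1&(3+\theta)/2&2\\
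        \text{split fork in }B&1&1&1/2&1\\
        \text{split inner}&1&1&1+\theta&1+\theta\\
        \text{split inner}&2&(1+\theta)/2&1/2&1+\theta
      \end{array}
    \]
    Summing the last column gives
    $\Sigma\leq d(A)+\size\Gamma-b+\theta m$. If $h=0$, then only the
    unsplit forks in $B$ and the split inner hyperedges can contribute
    more than $1$, so $\Sigma\leq d(A)+\size B-b+\theta m$.

    Suppose first that $j+h\leq1$. If $h=0$, then~\eqref{eq:roots} is
    trivial. If $h=1$, define $n_1,n_2$ for $x_1$ as in
    Observation~\ref{obs:half}. The table shows that
    $\Sigma\leq2n_1+n_2\leq d(A)\leq5\kappa$, which is~\eqref{eq:goal}.
    From now on, let $j+h\geq2$.

    In Case~2, inequality~\eqref{eq:case2} gives $\Sigma\leq6\kappa$,
    and $\Sigma\leq5\kappa$ if $h=0$. This implies~\eqref{eq:goal}.

    In Case~1, we have $d(A)=4\kappa$. Thus $\Sigma\leq7\kappa$, and
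    $\Sigma\leq6\kappa$ if $h=0$. This implies~\eqref{eq:goal} unless
    $(j,h)$ is $(2,0)$ or $(1,1)$. If $(j,h)=(2,0)$, then
    $c(\partial(U_i))\geq\kappa$ for $i=1,2$ by the assumption of
    Case~1, so~\eqref{eq:roots} holds directly. If $(j,h)=(1,1)$, then
    each spoke containing $x_1$ contributes at most $2$, each fork
    containing $x_1$ at most $\frac32$, and each other spoke or fork at
    most $1$. By Observation~\ref{obs:half},
    \[
      \Sigma\leq4\kappa+n_1+\tfrac12n_2\leq6\kappa.
    \]
    This proves the claim.
  \end{claimproof}

  In Case~1, we take $z=z_A$. In Case~2, the roles of $A$ and
  $T\setminus A$ are symmetric, so Claim~\ref{cl:side} applies to both.
  Let $z$ agree with the two resulting packings inside these sets, and
  with $z_1$ on $\partial(A)$. Spanning trees of $H^*[A]$ and
  $H^*[T\setminus A]$, together with any edge of $\partial(A)$, form a
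  spanning tree of $H^*$. Since $z(\partial(A))=\kappa$, the weighting
  $z$ is a fractional $\kappa$-packing. In either case, (i) and (ii)
  hold because $z\leq z_1$, and (iii) holds by Claim~\ref{cl:side}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Extending a colouring}
\label{sec:extending}

Fix a positive integer $k$ and put
\[
  \kappa=k+16,\qquad\lambda=4\kappa=4k+64,\qquad W=2\kappa+16.
\]
A \emph{colouring} of a set of edges assigns colours from $[k]$ to some
of them and leaves the others uncoloured. The \emph{waste} $w(v)$ at a
vertex $v$ is the number of coloured edges in $\partial(v)$ minus the
number of distinct colours on them. Uncolouring an edge never increases
the waste at any vertex.

A \emph{rooted instance} $(G,T,r)$ consists of a graph $G$, a vertex
$r$ of degree $\lambda$, and a nonempty set
$T\subseteq V(G)\setminus\Setx r$ of \emph{terminals} such that
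$T\cup\Setx r$ is $\lambda$-edge-connected in $G$. Equivalently,
$d(X)\geq\lambda$ for each set $X$ that meets $T$ and avoids $r$. The
vertices outside $T\cup\Setx r$ are the \emph{non-terminals}. Given a
colouring of $E(G)$, let $G_i$ be the subgraph consisting of $T$ and
the edges of colour $i$ with their endvertices.

\begin{lemma}\label{l:extend}
  Let $(G,T,r)$ be a rooted instance. Every colouring of $\partial(r)$
  with $w(r)\leq W$ can be extended, without colouring further edges of
  $\partial(r)$, to a colouring of $E(G)$ such that
  \begin{enumerate}[label=(\roman*)]
  \item $G_i-r$ is connected for each $i\in[k]$,
  \item $w(x)\leq W$ for each terminal $x$ of degree $\lambda$,
  \item $w(v)\leq\lceil d(v)/2\rceil$ for each non-terminal $v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \setcounter{claim}{0}
  Choose a counterexample with $\size{V(G)}+\size{E(G)}$ minimum. Call
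  a set $X\subseteq V(G)\setminus\Setx r$ \emph{critical} if it meets
  $T$ and $d(X)=\lambda$. Every edge belongs to $\partial(X)$ for some
  critical set $X$, for otherwise we could delete it and leave it
  uncoloured. There are no isolated vertices either. In particular, $G$
  is connected and has no cut-edge.

  \begin{claim}\label{cl:cubic}
    Each non-terminal has degree $3$ and three distinct neighbours.
  \end{claim}
  \begin{claimproof}
    Suppose that a non-terminal $v$ has degree other than $3$. Use
    Theorem~\ref{t:mader} to split off edges $uv$ and $vu'$, obtaining
    a graph $G'$ with a new edge $e=uu'$. The root and the terminals of
    degree $\lambda$ retain their degrees, and $(G',T,r)$ is a rooted
    instance. If $e$ is incident with $r$, it inherits the colour (if
    any) of the edge of $\partial(r)$ that it replaces. By minimality,
    the colouring extends to $G'$.

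    If $e$ is uncoloured or is a discarded loop, leave $uv$ and $vu'$
    uncoloured. Otherwise, let $i$ be the colour of $e$. If $v$ is
    incident with no edge of colour $i$ in $G'$, give this colour to
    both $uv$ and $vu'$.

    It remains to treat the case where $v$ lies in the connected graph
    $G'_i-r$. Here we can name the endvertices of $e$ so that $u\neq r$
    and $G'_i-r$ contains a $uv$-path avoiding $e$. Give colour $i$ to
    $vu'$ and leave $uv$ uncoloured.

    In all cases, we have extended the given colouring of $\partial(r)$
    and (i) holds. Compared to $G'$, the waste has grown by at most one
    at $v$, and has not grown anywhere else. Since
    $d_G(v)=d_{G'}(v)+2$, properties (ii) and (iii) hold as well, a
    contradiction.

    Thus $d(v)=3$. Suppose that two parallel edges are incident with
    $v$. They lie in $\partial(X)$ for a critical set $X$, and moving
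    $v$ to the other side of this cut decreases its size. This is
    impossible.
  \end{claimproof}

  \begin{claim}\label{cl:indep}
    No two non-terminals are adjacent.
  \end{claim}
  \begin{claimproof}
    Otherwise, an edge joining two non-terminals lies in $\partial(X)$
    for a critical set $X$. Both $X$ and its complement then have at
    least two vertices. Contract $X$ to a terminal $x$, and extend the
    colouring to the resulting smaller rooted instance. As $x$ has
    degree $\lambda$, property (ii) gives $w(x)\leq W$.

    Now contract $V(G)\setminus X$ in $G$ to a root. This yields
    another smaller rooted instance, with terminal set $T\cap X$, to
    which the colouring of $\partial(X)$ just obtained can be extended.
    The two colourings together colour $E(G)$. For each $i$, the graph
    $G_i[X]$ is connected and contracting it in $G_i-r$ gives a
    connected graph, so (i) holds. Properties (ii) and (iii) are
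    inherited from the two instances, a contradiction.
  \end{claimproof}

  If $\size T=1$, then by Claims~\ref{cl:cubic} and~\ref{cl:indep}, $G$
  has only two vertices and the given colouring has the required
  properties. Hence $\size T\geq2$. Let $H$ be the hypergraph on
  $T\cup\Setx r$ obtained from $G$ by replacing each non-terminal with
  a hyperedge formed by its three neighbours. The degrees of the
  remaining vertices are unchanged. Given a nonempty set
  $U\subseteq T$, let $X$ consist of $U$ and all non-terminals with at
  least two neighbours in $U$. Then $d_H(U)=d_G(X)\geq4\kappa$, so $H$
  is as in Section~\ref{sec:fractional}.

  The spokes and forks of $H$ correspond to the edges of
  $\partial_G(r)$. Let $\Gamma$ consist of the coloured ones, and
  choose one \emph{representative} in $\Gamma$ for each colour that
  occurs. At most $W$ members of $\Gamma$ are not representatives, so
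  $\size\Gamma\leq W+k=3\kappa$. Let $B'$ be the set of forks in
  $\Gamma$ that are not representatives. Choose $B\subseteq B'$ with
  $\size B\leq2\kappa$ and $\size{B'\setminus B}\leq16$, and let $z$ be
  the weighting given by Lemma~\ref{l:frac}.

  Put $t=(k+11)/\kappa$, and note that $t<1$. Let $y$ be zero on the
  sides of the forks in $B'$ and equal to $tz$ on all other sides. The
  weighting $tz$ is $(k+11)$-strong, and by Lemma~\ref{l:frac}(ii), we
  have removed weight at most $8$ from it. Therefore $y$ is
  $(k+3)$-strong.

  We associate a bundle of options on $T$ with each hyperedge $e$. It
  contains the sides of $e$ with their $y$-weights, and is completed to
  total weight $1$ as follows:
  \begin{itemize}
  \item if $e=\Setx{r,x}$ is in $\Gamma$, add the option $\Setx x$;
  \item if $e=\Setx{r,x,x'}$ is in $\Gamma$, add $\Setx x$ and
    $\Setx{x'}$ with equal weights;
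  \item if $e\notin\Gamma$, add the empty option.
  \end{itemize}
  Options of weight zero are omitted. By Lemma~\ref{l:frac}(iii)
  and~\eqref{eq:a}, the options containing a terminal $x$ of degree
  $\lambda$ have total weight at most
  \[
    a(x)+tz(\partial(x))\leq(1-t)a(x)+3t\kappa
    \leq2\kappa+t\kappa=2\kappa+k+11.
  \]
  Select one option from each bundle using Lemma~\ref{l:round}. Each
  terminal of degree $\lambda$ lies in at most $2\kappa+k+16=W+k$
  selected options. The selected sides contain edge-disjoint spanning
  trees $F_1,\dots,F_k$ of $H^*$.

  \begin{claim}\label{cl:exchange}
    The trees can be chosen so that whenever $F_i$ contains the side of
    a fork in $\Gamma$, this fork has colour $i$.
  \end{claim}
  \begin{claimproof}
    We argue as in~\cite{DMP}. The forks in question are
    representatives, so their colours are distinct. Suppose that the
    side $f$ of the one with colour $i$ lies in $F_j$, where $j\neq i$.
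    By the symmetric exchange property of spanning trees, there is
    $f'\in F_i$ such that $F_i-f'+f$ and $F_j-f+f'$ are spanning trees.
    This exchange places $f$ correctly and moves no correctly placed
    side. Repeating it proves the claim.
  \end{claimproof}

  Each side in $F_i$ corresponds to an edge of $G$ or to a path of
  length two through a non-terminal. Give this edge or path colour $i$.
  No conflict arises, since at most one side of each hyperedge is
  selected. Next, consider each fork in $\Gamma$ whose side lies in
  none of the trees. Choose a vertex $x$ in its selected option, and
  give the colour of the fork to the edge joining its non-terminal
  to~$x$.

  The tree $F_i$ connects $T$ in colour $i$. By Claim~\ref{cl:exchange}
  and the last step, each non-terminal joined to $r$ in colour $i$ is
  also joined to $T$ in colour $i$. Thus (i) holds. A terminal of
  degree $\lambda$ is incident with at most $W+k$ coloured edges, and
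  all $k$ colours occur on them, which gives (ii). Finally, (iii) is
  automatic for vertices of degree $3$. This contradiction proves the
  lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{t:main}}
\label{sec:proof}

We keep the notation of Section~\ref{sec:extending}; in particular,
$\lambda=4k+64$. Theorem~\ref{t:main} follows from the next statement
by taking a maximal forest in each colour class.

\begin{theorem}\label{t:strong}
  Every graph $G$ has a colouring such that
  \begin{enumerate}[label=(\arabic*)]
  \item any two vertices $u,v$ with $\lambda_G(u,v)\geq\lambda$ are
    joined by a path of colour $i$, for each $i\in[k]$, and
  \item $w(v)\leq\lceil d(v)/2\rceil$ for each vertex $v$ with
    $d(v)<\lambda$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \setcounter{claim}{0}
  We use induction on $\size{V(G)}$. By Menger's theorem, the maximal
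  $\lambda$-edge-connected sets partition $V(G)$. Call those with at
  least two vertices \emph{groups}. If there is no group, leave all
  edges uncoloured. Assume then that a group exists.

  \begin{claim}\label{cl:leaf}
    There are a group $S$ and a set $X\supseteq S$ meeting no other
    group, such that $d(X)<\lambda$ and $d(Y)\geq d(X)$ whenever
    $S\subseteq Y\subseteq X$.
  \end{claim}
  \begin{claimproof}
    If there is just one group, take $X=V(G)$. Otherwise we use the
    uncrossing argument of Gomory and Hu~\cite{GH}. Choose vertices
    $s,t$ in different groups and a set $X$ with $s\in X$, $t\notin X$
    and $d(X)=\lambda_G(s,t)$, so that $\size X$ is minimum over all
    such choices. As $d(X)<\lambda$, the group $S$ containing $s$ is a
    subset of $X$. The inequality $d(Y)\geq d(X)$ holds because $Y$
    separates $s$ from $t$.

    Suppose that $X$ contains a vertex $s'$ of another group. Let $Z$
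    be the side of a minimum edge-cut separating $s$ from $s'$ that
    avoids $t$. Since $X\cup Z$ separates $s$ from $t$, we have
    $d(X\cup Z)\geq d(X)$. Submodularity then gives
    $d(X\cap Z)\leq d(Z)$. The set $X\cap Z$ contains exactly one of
    $s$ and $s'$, so it determines a minimum edge-cut between them and
    is smaller than $X$. This contradicts the choice of $X$.
  \end{claimproof}

  Contract $X$ to a vertex $x$ and colour the resulting graph $G'$ by
  induction. Since $d_{G'}(x)<\lambda$, property (2) gives
  $w(x)\leq2\kappa\leq W$.

  Let $G''$ be obtained from $G$ by contracting $V(G)\setminus X$ to a
  vertex $r$ (a new isolated vertex if $X=V(G)$), and adding
  $\lambda-d_G(X)$ auxiliary edges between $r$ and one vertex of $S$.
  We check that $(G'',S,r)$ is a rooted instance. Clearly
  $d_{G''}(r)=\lambda$. Let $Y\subseteq X$ meet $S$. If
  $S\not\subseteq Y$, then $d_G(Y)\geq\lambda$. If $S\subseteq Y$, then
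  $d_{G''}(Y)=d_G(Y)+\lambda-d_G(X)\geq\lambda$ by Claim~\ref{cl:leaf}.

  Colour $\partial_G(X)$ as in $G'$ and leave the auxiliary edges
  uncoloured. Then $w(r)=w(x)\leq W$, so Lemma~\ref{l:extend} extends
  this colouring to $G''$. The colourings of $G'$ and $G''$ agree on
  $\partial_G(X)$ and together define a colouring of $G$.

  Fix a colour $i$. By Lemma~\ref{l:extend}(i), the vertices of $S$ and
  the endvertices in $X$ of all edges of colour $i$ in $\partial_G(X)$
  are connected in colour $i$ within $G[X]$. This proves (1) for the
  group $S$. Any other group avoids $X$ and is $\lambda$-edge-connected
  in $G'$, so its vertices are joined by paths of colour $i$ in $G'$.
  Any such path passing through $x$ can be completed within $G[X]$.
  Thus (1) holds.

  Finally, let $d_G(v)<\lambda$. If $v\notin X$, then (2) is inherited
  from $G'$. If $v\in X$, then $v\notin S$. Hence $v$ is a non-terminal
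  of $G''$, and (2) follows from Lemma~\ref{l:extend}(iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The constant $4$}
\label{sec:four}

Theorem~\ref{t:main} does not settle Conjecture~\ref{conj:forest}, nor
its special case due to Kriesell. We have not tried to optimise the
additive constant. The multiplicative constant, however, is best
possible for any extension lemma that tolerates waste $\lambda/2$ at
the root.

To see this, let $\lambda$ be any positive multiple of $4$. Take a root
$r$ and two terminals $x,y$, and join each pair of these three vertices
by $\lambda/4$ parallel edges. Add $\lambda/2$ non-terminals, each
adjacent to $r$, $x$ and $y$. Then $d(r)=\lambda$ and $\Setx{r,x,y}$ is
$\lambda$-edge-connected. Give colour $1$ to all edges between $r$ and
the non-terminals, so that $w(r)=\lambda/2-1$.

In an extension satisfying Lemma~\ref{l:extend}(i), each non-terminal
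has a second edge of colour $1$, so no other colour can pass through
it. Each of the other $k-1$ colours therefore needs its own edge $xy$,
which forces $\lambda\geq4k-4$. To get closer to
Conjecture~\ref{conj:forest} along these lines, one would have to
control which edges of a cut carry the repeated colours, and not only
their number.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BFJ} J. Bang-Jensen, A. Frank and B. Jackson, Preserving and
  increasing local edge-connectivity in mixed graphs, \emph{SIAM
    J. Discrete Math.} 8 (1995), 155--178.

\bibitem{CKKV} R. \v{C}ada, A. Kabela, T. Kaiser and P. Vr\'ana,
  Packing $T$-connectors in graphs needs more connectivity,
  arXiv:2308.07218 (2023).

\bibitem{CS} C. Chekuri and F. B. Shepherd, Approximate integer
  decompositions for undirected network design problems, \emph{SIAM
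    J. Discrete Math.} 23 (2009), 163--177.

\bibitem{DMP} M. DeVos, J. McDonald and I. Pivotto, Packing Steiner
  trees, \emph{J. Combin. Theory Ser. B} 119 (2016), 178--213.

\bibitem{E} J. Edmonds, Edge-disjoint branchings, in:
  \emph{Combinatorial Algorithms} (R. Rustin, ed.), Algorithmics Press,
  New York, 1973, 91--96.

\bibitem{FKK} A. Frank, T. Kir\'aly and M. Kriesell, On decomposing a
  hypergraph into $k$ connected sub-hypergraphs, \emph{Discrete
    Appl. Math.} 131 (2003), 373--383.

\bibitem{GH} R. E. Gomory and T. C. Hu, Multi-terminal network flows,
  \emph{J. Soc. Indust. Appl. Math.} 9 (1961), 551--570.

\bibitem{KLS} T. Kir\'aly, L. C. Lau and M. Singh, Degree bounded
  matroids and submodular flows, \emph{Combinatorica} 32 (2012),
  703--720.

\bibitem{K} M. Kriesell, Edge-disjoint trees containing some given
  vertices in a graph, \emph{J. Combin. Theory Ser. B} 88 (2003),
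  53--65.

\bibitem{L} L. C. Lau, An approximate max-Steiner-tree-packing
  min-Steiner-cut theorem, \emph{Combinatorica} 27 (2007), 71--90.

\bibitem{L2} L. C. Lau, Packing Steiner forests, in: \emph{Integer
    Programming and Combinatorial Optimization}, Lecture Notes in
  Comput. Sci. 3509, Springer, 2005, 362--376.

\bibitem{LOSZ} A. Linhares, N. Olver, C. Swamy and R. Zenklusen,
  Approximate multi-matroid intersection via iterative refinement,
  arXiv:1811.09027 (2018).

\bibitem{M} W. Mader, A reduction method for edge-connectivity in
  graphs, \emph{Ann. Discrete Math.} 3 (1978), 145--164.

\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees
  of finite graphs, \emph{J. London Math. Soc.} 36 (1961), 445--450.

\bibitem{T} W. T. Tutte, On the problem of decomposing a graph into $n$
  connected factors, \emph{J. London Math. Soc.} 36 (1961), 221--230.

\bibitem{WW} D. B. West and H. Wu, Packing of Steiner trees and
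  $S$-connectors in graphs, \emph{J. Combin. Theory Ser. B} 102 (2012),
  186--205.

\bibitem{Z} J. A. Zeng, On the extension theorem for packing Steiner
  forests, arXiv:2603.16956 (2026).

\end{thebibliography}

\end{document}
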